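\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Hartogs extension on divisor-convex spaces]{The Hartogs extension theorem\\ on divisor-convex complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merker and Porten proved the Hartogs extension theorem in $\C^n$ by pushing analytic discs. The theorem is now known on cohomologically $(n-1)$-complete normal spaces and, in the presence of a K\"ahler metric, on several kinds of weakly pseudoconvex manifolds. We work under a single convexity condition, which involves neither a metric nor strict positivity: hypersurfaces whose boundaries stay in a compact set should not escape to infinity.

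On such a normal space, {\it the Hartogs theorem holds if and only if the space admits no proper holomorphic map onto a Riemann surface}. This contains the cohomologically $(n-1)$-complete case. It also covers all weakly $1$-complete normal spaces and all smoothly bounded pseudoconvex domains in arbitrary complex manifolds, K\"ahler or not, Levi flat or not. The proof moves level hypersurfaces instead of discs and controls their volumes by potential theory in one variable.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{12cm}\scriptsize
\centerline{\bf Table of contents}\smallskip
{\bf 1.~The Hartogs extension theorem and the method of level hypersurfaces.}\\
{\bf 2.~Divisor-convexity and preparation of the space.}\\
{\bf 3.~Weighted volumes of hypersurfaces.}\\
{\bf 4.~Filling level hypersurfaces outside a polar set.}\\
{\bf 5.~Crossing the polar set and summing over the sheets.}\\
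{\bf 6.~The exceptional case of uncountably many compact hypersurfaces.}
\end{minipage}
\end{center}

\section*{\S1.~The Hartogs extension theorem\\ and the method of level hypersurfaces}

Hartogs discovered in 1906 that holomorphic functions of several variables have no compact singularities. In its global form, the statement reads as follows.

\begin{stmt}{Hartogs extension theorem}
Let $X=\C^n$, $n\geqslant2$. For every domain $\Omega\subset X$ and every compact $K\subset\Omega$ with $\Omega\setminus K$ connected, the restriction map $\OO(\Omega)\to\OO(\Omega\setminus K)$ is bijective.
\end{stmt}

A complex space $X$ for which this conclusion holds is said to have the {\sl Hartogs property}. The usual proofs rely on integral kernels or, following Ehrenpreis \cite{Eh}, on the vanishing of $H^1_c(X,\OO)$. Andreotti and Hill \cite{AH} treated $(n-1)$-complete manifolds, and an argument of theirs shows that finite dimensionality of this group suffices ({\it see} \cite{Fe1}).

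Merker and Porten \cite{MP1} gave a proof in $\C^n$ with finitely many Hartogs figures, using Morse theory to control monodromy. Their method then yielded the theorem on all $(n-1)$-complete normal spaces \cite{MP2}. Col\c{t}oiu and Ruppenthal \cite{CR} weakened the hypothesis to cohomological $(n-1)$-completeness.

Under weak convexity assumptions there is an obstruction, since a space which fibers properly over a Riemann surface never has the Hartogs property. Napier and Ramachandran \cite{NR} showed that a weakly $1$-complete, complete K\"ahler manifold with one end either fibers in this way or satisfies $H^1_c(X,\OO)=0$. Ohsawa \cite{Oh} obtained extension on bounded pseudoconvex domains of K\"ahler manifolds whose $\mathcal C^2$ boundary is not everywhere Levi flat. Feklistov \cite{Fe1} settled holomorphically convex spaces. Complements of semipositive or nef divisors in compact K\"ahler or projective manifolds are studied in \cite{Oh,Ko,Fe2}.

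Our purpose is to prove that proper fibrations are the only obstruction in a class of spaces which contains both the cohomologically $(n-1)$-complete and the weakly $1$-complete ones, with no K\"ahler metric and no assumption on the ends.

All spaces are second countable. A {\sl hypersurface} is a closed analytic subset of pure codimension one, and a {\sl local hypersurface} is a hypersurface of some open subset. For $K\subset X$ compact, let $\widehat K$ be the union of $K$ and of all irreducible hypersurfaces of $X\setminus K$ whose closure in $X$ is compact and meets $K$.

\begin{stmt}{Definition 1.1}\upshape
A connected normal space $X$ is {\sl divisor-convex} if it is a domain in a connected noncompact normal space $Z$ such that:
\begin{itemize}
\item[{\bf (a)}] $\widehat K\Subset Z$ for every compact $K\subset X$;
\item[{\bf (b)}] $Z$ is smooth along $\partial X$, and $S\cap\partial X$ is open in $S$ for every local hypersurface $S$ of $Z$ contained in $\overline X$.
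\end{itemize}
\end{stmt}

The two main cases are $Z=X$, where {\bf (b)} is void, and $X\Subset Z$, where {\bf (a)} is automatic.

\begin{stmt}{Theorem 1.2}
For a divisor-convex normal space $X$ of dimension $n\geqslant2$, the following are equivalent:
\begin{itemize}
\item[{\bf (i)}] $X$ has the Hartogs property;
\item[{\bf (ii)}] $X$ admits no proper holomorphic map onto a Riemann surface;
\item[{\bf (iii)}] $X$ contains at most countably many compact irreducible hypersurfaces.
\end{itemize}
\end{stmt}

\begin{stmt}{Corollary 1.3}
Let $X$ be a connected noncompact normal space of dimension $n\geqslant2$.

{\bf (1)} Suppose that $X$ is weakly $1$-complete, or that $X$ is a relatively compact domain with $\mathcal C^2$ Levi pseudoconvex boundary in a complex manifold. Then either $X$ has the Hartogs property, or $X$ admits a proper holomorphic map onto a Riemann surface, but not both.

{\bf (2)} The Hartogs property holds in each of the following cases: $X$ is a domain as in {\bf (1)} whose boundary is not everywhere Levi flat; $X$ is $(n-1)$-convex with corners; $\dim H^q(X,\mathcal F)<\infty$ for every coherent $\mathcal F$ and every $q\geqslant n-1$.
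\end{stmt}

The last case contains the holomorphic extension theorems of \cite{MP1,MP2,CR}. To our knowledge, {\bf (1)} is new already for smooth non-K\"ahler $X$. We do not generalize the meromorphic part of \cite{MP2}, nor the vanishing of $H^1_c$ in \cite{NR}, because both fail in the present class (\S2.3). The first failure also shows that Theorem~1.2 cannot be reached by filling Hartogs figures as in \cite{MP1}.

Here is an outline of the proof that {\bf (iii)} implies {\bf (i)}. We continue $f\in\OO(\Omega\setminus K)$ along all possible paths and get a Riemann domain $Y$ over $X$. A real hypersurface surrounding $K$ cuts a cycle out of each level $\{f=t\}$, and we ask whether this cycle bounds a compact piece of the level in $Y$. For large $|t|$ the cycle is empty, so the set $E$ of bad values is compact. For a suitable Hermitian metric, the volume of the filling is superharmonic in $t$, up to an explicit potential. As $t$ approaches $E$, either this volume blows up or the fillings acquire a compact component in the limit. By giving the metric a pole on every compact hypersurface, we reduce the second event to the first. Hence $E$ is polar. This allows us to add up the values of $f$ over all the sheets, possibly infinite in number, and the sum provides the extension.

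Several ingredients have antecedents. Condition {\bf (a)} is a codimension one version of the disk-convexity used by Ivashkovich \cite{Iv} and Sarkis \cite{Sa}. Sarkis solves boundary problems by slicing in disk-convex K\"ahler manifolds. The use of metrics with $dd^c\leqslant0$ to confine the blow-up of volumes to a polar set comes from \cite{Iv}. For compact or pseudoconvex manifolds, the passage from a local to a global fibration is due to Nishino \cite{Ni}; in Section~6 we prove the version we need with Barlet's cycle space and a Gauduchon metric. The final cut-off step is that of \cite{Eh}.

\section*{\S2.~Divisor-convexity and preparation of the space}

\subsection*{2.1.~Three sources of divisor-convexity}
A function on $X$ is {\sl $(n-1)$-convex} if, in local embeddings into $\C^N$, it is the restriction of a $\mathcal C^2$ function whose Levi form has at least $N-n+2$ positive eigenvalues. Such a function has no local maximum on a local hypersurface $S$. Indeed, through each point of $S$ passes an affine subspace of dimension $N-n+2$ on which the function is locally strictly plurisubharmonic (psh), and this subspace cuts $S$ in positive dimension.

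\begin{stmt}{Proposition 2.2}
A connected noncompact normal space $X$ of dimension $n\geqslant2$ is divisor-convex in each of the following cases.
\begin{itemize}
\item[{\bf (A)}] $X$ has an upper semicontinuous exhaustion $\rho$ which, outside a compact set $K_0$, is locally the maximum of finitely many functions, each of them psh or $(n-1)$-convex.
\item[{\bf (B)}] $X$ is a relatively compact domain with $\mathcal C^2$ Levi pseudoconvex boundary in a complex manifold.
\item[{\bf (C)}] $H^{n-1}(X,\mathcal F)$ and $H^n(X,\mathcal F)$ are finite dimensional for every coherent $\mathcal F$.
\end{itemize}
\end{stmt}

Case {\bf (A)} includes weakly $1$-complete spaces, where $\rho$ is psh. When only $(n-1)$-convex functions occur in {\bf (A)}, one calls $X$ {\sl $(n-1)$-convex with corners}.

\proof
{\bf (A)} Take $Z=X$ and let $S$ be one of the hypersurfaces defining $\widehat K$. Suppose that $m:=\max_{\overline S}\rho$ exceeds $\max_{K\cup K_0}\rho$. At a point of $S\cap\{\rho=m\}$, one of the functions defining $\rho$ has the local maximum $m$ on $S$. This function must be psh, so it is constant on $S$ nearby. Thus $S\cap\{\rho=m\}$ is open in $S$ and compact, whereas $S$ is connected and noncompact. Hence $\widehat K\subset\{\rho\leqslant\max_{K\cup K_0}\rho\}$.

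\smallskip
{\bf (B)} Let $Z$ be the component of the ambient manifold containing $X$, with one point outside $\overline X$ removed. Only {\bf (b)} needs a proof. Work in a small coordinate ball $U$ centered at $p\in S\cap\partial X$. Let $\nu$ be the inner unit normal at $p$ and let ${\sf d}$ be the boundary distance of the pseudoconvex set $X\cap U$. For $z\in\overline X$ near $p$ and small $\varepsilon>0$, we have ${\sf d}(z+\varepsilon\nu)\geqslant\varepsilon/2$. So the functions
\[
\log\varepsilon-\log{\sf d}(z+\varepsilon\nu)
\]
are psh and $\leqslant\log2$ on a fixed neighborhood of $p$ in $S$. They are $\geqslant0$ at $p$ and they tend to $-\infty$ on $S\cap X$ as $\varepsilon\to0$. Pull them back to a resolution of $S$ and apply the submean inequality on small balls centered at the points above $p$. The preimage of $X$ in these balls is open and of measure zero, hence empty. The images of the balls cover a neighborhood of $p$ in $S$, which therefore lies in $\partial X$.

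\smallskip
{\bf (C)} Take $Z=X$. We prove a little more: {\it all} irreducible hypersurfaces of $X\setminus K$ which are relatively compact in $X$ lie in one compact set. Otherwise, choose an exhaustion by compact sets $K_j\supset K$ whose complements have no relatively compact component, and choose such hypersurfaces $S_j\not\subset K_j$. By normality, $S_j\setminus K_j$ meets $X_{\rm reg}$, and every domain in $X$ has connected regular part. So there is a proper path in $X_{\rm reg}\setminus K_j$ running from $S_j$ to infinity in $X$. Let $V_j$ be a connected open neighborhood of this path with $\overline V_j\subset X_{\rm reg}\setminus K_j$. The set $A:=\bigcup_j\overline V_j$ is closed and avoids $X_{\rm sing}$.

Let $\mu:\widetilde X\to X$ be a resolution, isomorphic over $X_{\rm reg}$, and set $\mathcal F:=\mu_*\Omega^{n-1}_{\widetilde X}$. Cover $X_{\rm sing}$ by a locally finite family of Stein open sets $U_i\Subset X\setminus A$, $i\geqslant1$, and put $U_0:=X_{\rm reg}$. Consider the total alternating \v{C}ech--Dolbeault complex of $\Omega^{n-1}_{\widetilde X}$ for the cover $(\mu^{-1}U_i)_{i\geqslant0}$. Let $(\mathcal K^\bullet,{\sf D})$ be the Fr\'echet subcomplex of cochains whose components not involving the index $0$ are holomorphic $(n-1)$-forms. This is the Mayer--Vietoris cone for $X=X_{\rm reg}\cup\bigcup_{i\geqslant1}U_i$, so it computes $H^\bullet(X,\mathcal F)$ by the theorems of Dolbeault and Leray. Smooth $(n-1,\bullet)$-forms supported in $A$ belong to $\mathcal K^\bullet$, as cochains with the single index $0$. The collating formula \cite[Proposition~9.5]{BT}, with $\overline\partial$ in place of $d$, gives a continuous chain map $\Xi$ from $\mathcal K^\bullet$ to the smooth $(n-1,\bullet)$-forms on $\widetilde X$. It is the identity on forms supported in $A$.

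Fix a smooth function $\theta$ on $\widetilde X$, equal to $0$ near $\mu^{-1}K$ and to $1$ outside a compact set. For $c\in\mathcal K^{n-1}$, let $T_j(c)$ be the integral of $\theta\,\Xi c$ over the strict transform of $S_j$. By Stokes' formula,
\[
|T_j({\sf D}c)|\leqslant C_j\sup_{\supp d\theta}|\Xi c|\qquad(c\in\mathcal K^{n-2}).
\]
By hypothesis, ${\sf D}$ has closed range in degrees $n-1$ and $n$, and ${\sf D}\mathcal K^{n-2}$ has finite codimension in $\ker{\sf D}$. The open mapping theorem thus gives a continuous seminorm $\|\cdot\|$ on $\mathcal K^{n-1}$, {\it independent of $j$}, such that $|T_j|\leqslant C_j'\|\cdot\|$ on $\ker{\sf D}$. Applying the Hahn--Banach theorem twice, we may write
\[
T_j=T_j'+\Gamma_j\circ{\sf D},\qquad |T_j'|\leqslant C_j'\|\cdot\|,
\]
with $\Gamma_j$ a continuous functional on $\mathcal K^n$.

Any continuous seminorm vanishes on the forms supported in $A$ outside some compact subset of $X$. Hence, for large $j$, the functional $\Gamma_j$ induces on $V_j$ a $(1,0)$-current with $\overline\partial\Gamma_j=\pm[S_j]$, and this current vanishes on a nonempty open set. It is holomorphic on the connected set $V_j\setminus S_j$, so it vanishes there. But if $s$ is a local equation of $S_j$, then $\Gamma_j$ differs from a nonzero multiple of $ds/s$ by a holomorphic form. This is a contradiction.
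\endproof

\proof[Proof of Corollary~1.3, assuming Theorem~1.2]
Part {\bf (1)} follows from {\bf (A)} and {\bf (B)}. For {\bf (2)}, we must exclude proper fibrations. A fibered space has compact hypersurfaces through every point, and outside every compact set. The latter is impossible if $X$ is $(n-1)$-convex with corners, because $\rho$ cannot attain a maximum on such a hypersurface. It is impossible in the cohomological case by the proof of {\bf (C)}.

Finally, let $r$ define $X$ near a boundary point $z=0$ where the Levi form is nonzero. For $C$ large and $\varepsilon,s$ small, the function $\varphi:=e^{Cr}-1-\varepsilon|z|^2$ is psh, near $\{|z|\leqslant s\}$, on all translates of a suitable complex $2$-plane $\Pi$. If a compact hypersurface $B\subset X$ contains a point $x$ of this ball, the maximum principle on $B\cap(x+\Pi)$ gives $\varphi(x)\leqslant-\varepsilon s^2$. So $x$ cannot be close to $0$.
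\endproof

\subsection*{2.3.~Sharpness}
{\it Neither {\bf (a)} nor {\bf (b)} can be dropped.} Let $T$ be a complex torus containing no hypersurface and let $Z:=T\setminus\{p\}$. The domain $X=Z$ satisfies {\bf (b)}, and the complement $X$ of a small closed ball around $p$ satisfies {\bf (a)}. Both satisfy {\bf (iii)}. But the local coordinates at $p$ do not extend to $X$, since $\OO(T)=\C$.

\smallskip
{\it Meromorphic functions need not extend.} Let $X$ be the quotient of $\C^*\times\C$ by $(z,w)\mapsto(qz,\lambda w)$, where $0<|q|<1$, $|\lambda|=1$ and $\lambda$ is not a root of unity. Then $|w|^2$ is a psh exhaustion, and Laurent expansion gives $\OO(X)=\C$. So $X$ has the Hartogs property. The function $\vartheta_q(z):=\sum_{k\in\mathbb Z}q^{k(k-1)/2}z^k$ satisfies $\vartheta_q(qz)=z^{-1}\vartheta_q(z)$ and vanishes on $-q^{\mathbb Z}$. Therefore
\[
\vartheta_{q\lambda}(zw)\,\vartheta_{q/\lambda}(z/w)\big/\vartheta_q(z)^2
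\]
is meromorphic on the complement of the compact curve $\{w=0\}$. Its zeros accumulate at $w=0$ for generic fixed $z$, so it does not extend.

\smallskip
{\it The group $H^1_c(X,\OO)$ need not vanish, even with one end.} Write points of $\mathbb P^3$ as $[z:w]$ with $z,w\in\C^2$. Take the compact quotient of $\{z\neq0,\ w\neq0\}$ by $[z:w]\mapsto[4z:w]$, and remove the image of the line $\{z=w\}$. The resulting threefold $X$ is $2$-convex, thanks to the function $|z+w|^2/|z-w|^2$, so it has the Hartogs property. The compact real hypersurface $\{|z|=2|w|\}$ does not separate $X$, so it is dual to a real closed nonexact $1$-form $\alpha$ with compact support. If $\alpha^{0,1}=\overline\partial g$ with $g$ compactly supported, then ${\rm Im}\,g$ would be pluriharmonic, hence zero, and we would get $\alpha=dg$.

\subsection*{2.4.~Removing the singularities}
Let $K\subset K'$ be compact. Let $S$ be either one of the hypersurfaces defining $\widehat K$, or a compact irreducible hypersurface meeting $K'$. No irreducible component of $S\setminus K'$ is compact, since it would then be all of $S$. Therefore
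\begin{equation}\tag{2.5}
\widehat K\subset\widehat{K'},\quad\text{and $\widehat{K'}$ contains every compact irreducible hypersurface meeting $K'$.}
\end{equation}

\begin{stmt}{Lemma 2.6}
In Theorem~1.2, {\bf (i)} implies {\bf (ii)}. It suffices to prove the implications {\bf (ii)}$\Rightarrow${\bf (iii)}$\Rightarrow${\bf (i)} when $Z$ is smooth.
\end{stmt}

\proof
If $\Phi:X\to R$ is a proper holomorphic surjection onto a Riemann surface, then $R$ is noncompact. It carries a meromorphic function with a single pole $r$. The pull-back of this function does not extend across the compact set $\Phi^{-1}(r)$, whose complement is connected.

Let $\mu:\widetilde Z\to Z$ be a resolution, isomorphic over $Z_{\rm reg}$, and let $\widetilde X:=\mu^{-1}X$. Condition {\bf (b)} persists. By \thetag{2.5}, we need only check {\bf (a)} for sets $\widetilde K=\mu^{-1}K$. A nonexceptional hypersurface in the hull of $\widetilde K$ is mapped into $\widehat K$. An exceptional one is an irreducible component of $\mu^{-1}(X_{\rm sing})\setminus\widetilde K$. If it leaves a fixed compact neighborhood of $\widetilde K$, it meets the boundary of that neighborhood, and only finitely many components do so. Thus $\widetilde X$ is divisor-convex.

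By normality, $\mu$ has compact connected fibers and $\mu_*\OO=\OO$. So the Hartogs property descends from $\widetilde X$ to $X$, and so does any proper holomorphic map onto a noncompact Riemann surface. Lastly, {\bf (iii)} holds for $X$ if and only if it holds for $\widetilde X$.
\endproof

From now on, $Z$ is a connected noncompact {\it manifold} of dimension $n\geqslant2$, and $X\subset Z$ is a domain satisfying {\bf (a)} and {\bf (b)}. Two statements remain to be proved.

\begin{stmt}{Theorem 2.7}
If $X$ contains at most countably many compact irreducible hypersurfaces, then $X$ has the Hartogs property.
\end{stmt}

\begin{stmt}{Theorem 2.8}
If $X$ contains uncountably many compact irreducible hypersurfaces, then $X$ admits a proper holomorphic map onto a Riemann surface.
\end{stmt}

\section*{\S3.~Weighted volumes of hypersurfaces}

\subsection*{3.1.~Classical tools}
Fix a Hermitian form $\omega$ on $Z$, and normalize $dd^c$ so that $dd^c\log|t|$ is the Dirac mass. We use two facts about analytic sets \cite{Ch}.

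{\it Lelong's bound.} A hypersurface of a Euclidean ball of radius $r$ which passes through the center has volume at least $c_nr^{2n-2}$.

{\it Bishop's theorem.} A sequence of hypersurfaces with bounded volumes has a subsequence converging locally, in the Hausdorff sense, to a possibly empty hypersurface $A$. The subsequence also converges, as currents, to an effective integral cycle with support $A$. The same holds for sequences of effective cycles.

\subsection*{3.2.~Conformal factors}
The elliptic operator $\mathcal L\varphi:=dd^c\varphi\wedge\omega^{n-1}/\omega^n$ has no term of order zero. Its adjoint is
\[
\mathcal L^*g=dd^c(g\,\omega^{n-1})/\omega^n.
\]
Let $D\Subset Z$ be a smoothly bounded domain. Since $Z$ is noncompact, $\partial D$ is nonempty. So the Dirichlet problem for $\mathcal L$ has a positive Green function $G(x,y)$, whose transpose is the Green function of $\mathcal L^*$ \cite[Chapter~III]{Mi}. Thus, for $b\in D$, the function $G_b:=G(b,\cdot)$ belongs to $W^{1,1}_{\rm loc}(D)$, it is smooth with $\mathcal L^*G_b=0$ off $b$, and $G_b\geqslant c\dist(\cdot,b)^{2-2n}$ near $b$. Also, $g_0:=\int_DG(x,\cdot)\,\omega^n(x)$ is smooth and positive, with $\mathcal L^*g_0=-1$.

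Let $D$ exhaust $Z$, let $b$ tend to infinity, and normalize $G_b$ at a base point. By Harnack's inequality, a subsequence converges to a smooth function $h>0$ on $Z$ with
\begin{equation}\tag{3.3}
dd^c(h\,\omega^{n-1})=0.
\end{equation}
This is the noncompact counterpart of Gauduchon's theorem \cite{Ga}; {\it see} also \cite{Yi}.

\begin{stmt}{Lemma 3.4}
Let $H\subset D$ be compact and let $\{b_k\}\subset D$ be at most countable. There are smooth functions $g_0\leqslant g_1\leqslant\cdots$ on $D$ and a function $\gamma\in L^1(H)$ such that:
\begin{itemize}
\item[{\bf (1)}] $\mathcal L^*g_N\leqslant-1$ on $D$, and $g_N+|dg_N|\leqslant\gamma$ on $H$;
\item[{\bf (2)}] $\int_Bg_N\,\omega^{n-1}\to\infty$ for every compact hypersurface $B\subset D$ containing some $b_k$.
\end{itemize}
\end{stmt}

\proof
Choose a smooth concave nondecreasing function $\tau$ on $[0,\infty)$, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. The functions $\tau_N(s):=N\tau(s/N)$ increase to $s$, and $0\leqslant\tau_N'\leqslant1$. By \thetag{3.3},
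\[
\mathcal L^*\big(h\,\tau_N(\varphi)\big)=\tau_N'(\varphi)\,\mathcal L^*(h\varphi)+h\,\tau_N''(\varphi)\,\frac{d\varphi\wedge d^c\varphi\wedge\omega^{n-1}}{\omega^n}.
\]
The function $h\,\tau_N(G_b/h)$ is a constant multiple of $h$ near $b$. So it is smooth on $D$, and its image under $\mathcal L^*$ is $\leqslant0$. Choose $\varepsilon_k>0$ with $\sum\varepsilon_k\int_H(G_{b_k}+|dG_{b_k}|)\,\omega^n<\infty$, and set
\[
g_N:=g_0+\sum_{1\leqslant k\leqslant N}\varepsilon_k\,h\,\tau_N(G_{b_k}/h).
\]
This gives {\bf (1)}. If $b_k\in B$, Lelong's bound shows that $\dist(\cdot,b_k)^{2-2n}$ is not integrable on $B$. Then {\bf (2)} follows by monotone convergence.
\endproof

\section*{\S4.~Filling level hypersurfaces outside a polar set}

\subsection*{4.1.~The Riemann domain}
We begin the proof of Theorem~2.7. Let $W:=\Omega\setminus K$ be connected, and let $f\in\OO(W)$, which we may assume nonconstant. Choose $\chi\in\mathcal C_c^\infty(\Omega)$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ near $K$. Choose a nonempty {\it connected} compact set $L_0\subset W$ containing $\{0<\chi<1\}$.

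The germs of $f$ embed $W$ into a connected component of the \'etal\'e space of $\OO_X$. Let $Y$ be the covering of this component associated with the image of $\pi_1(W)$. It is a connected Hausdorff manifold, second countable by the Poincar\'e--Volterra theorem. It comes with a local biholomorphism $\pi:Y\to X$ and a section $\sigma:W\to Y$ which is surjective on fundamental groups. The function $f$ continues from $\sigma(W)$ to a holomorphic function on $Y$, still denoted by $f$. It is open and has at most countably many critical values. We give $Y$ the metric $\pi^*\omega$ and we write
\[
L:=\sigma(L_0),\qquad Y_t:=f^{-1}(t).
\]

Transport $d\chi$ to $\sigma(W)$ and extend it by zero. We get a closed form supported in $L$. Its periods vanish, because $\sigma(W)$ carries $\pi_1(Y)$. So it equals $d\widetilde\chi$ for a smooth function $\widetilde\chi$ on $Y$ with $\widetilde\chi\circ\sigma=\chi$. Every component of $Y\setminus L$ meets $\sigma(W)$, so $\widetilde\chi$ takes only the values $0$ and $1$ outside $L$.

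\begin{stmt}{Lemma 4.2}
No level $Y_t$ has a compact connected component.
\end{stmt}

\proof
Such a component has an open neighborhood $P\Subset Y$ with $\partial P\cap Y_t=\emptyset$. For all $t'$ near $t$, the set $Y_{t'}\cap P$ is then a nonempty compact hypersurface. So $Y$ contains uncountably many compact irreducible hypersurfaces. Each is an irreducible component of $\pi^{-1}(B)$ for some compact irreducible hypersurface $B\subset X$. But there are only countably many such components.
\endproof

Call {\sl filling} over an open set $V\subset\C$ a smooth real function $u$ on $f^{-1}(V)$ such that $du=d\widetilde\chi$ and such that $f:\supp u\to V$ is proper. By Lemma~4.2, every component of a level over $V$ leaves $L\cup\supp u$. Consequently,
\begin{equation}\tag{4.3}
u-\widetilde\chi\ \text{ is locally constant with values in }\{0,-1\}.
\end{equation}
For the same reason, two fillings over $V$ coincide. So there is a largest open set $\C\setminus E$ carrying a filling, and we denote this filling by $u$. Over $\C\setminus f(L)$, the zero function is a filling. Hence $E$ is a compact subset of $f(L)$, and $u$ vanishes outside $f^{-1}(f(L))$. By \thetag{4.3}, we have $|u|\leqslant1$, and off $L$ the function $u$ is locally constant with values in $\{0,\pm1\}$.

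Let $H$ be the closure of $\widehat{L_0}$ in $Z$. It is compact by {\bf (a)}.

\begin{stmt}{Lemma 4.4}
The open set $\{u\neq0\}$ projects into $H$.
\end{stmt}

\proof
By density, it suffices to consider a point $y$ of this set for which $t=f(y)$ is a regular value and $\pi(y)\notin L_0$. Let $S$ be the component of $y$ in the manifold $Y_t\setminus\pi^{-1}(L_0)$. Since $u$ is a nonzero constant on $S$, the closure $\overline S$ is compact. By Lemma~4.2, it meets $\pi^{-1}(L_0)$. The map $\pi:S\to X\setminus L_0$ is proper with discrete fibers. By Remmert's theorem, $\pi(S)$ is one of the irreducible hypersurfaces defining $\widehat{L_0}$.
\endproof

\subsection*{4.5.~Superharmonicity of volumes}
Fix a smoothly bounded domain $D$ with $H\subset D\Subset Z$. Choose one point $b_k$ on each compact irreducible hypersurface of $X$ contained in $H$, and apply Lemma~3.4. Set
\[
\Psi_N:=u^2\,\pi^*(g_N\,\omega^{n-1}),\qquad v_N(t):=\int_{Y_t}\Psi_N\qquad(t\in\C\setminus E),
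\]
where levels are counted with multiplicities. The form $\Psi_N$ is smooth on $f^{-1}(\C\setminus E)$, and its support is proper over $\C\setminus E$. The map $t\mapsto\log|f-t|$ is continuous with values in $L^1_{\rm loc}(Y)$. By the Poincar\'e--Lelong formula, $v_N$ is therefore continuous. It represents the direct image $f_*\Psi_N$, so $dd^cv_N=f_*dd^c\Psi_N$.

The derivatives of $u$ are those of $\widetilde\chi$, so they are bounded and supported in $L$. With $C$ independent of $N$, we get
\[
dd^c\Psi_N\leqslant\Big(-u^2+C\,{\bf 1}_L\cdot(g_N+|dg_N|)\circ\pi\Big)\,\pi^*\omega^n.
\]
Put $C_0:=C\max_{L_0}(g_0+|dg_0|)$ and introduce the two potentials
\[
p(t):=C\int_{L_0}\log|f-t|\;\gamma\,\omega^n,\qquad p_0(t):=C_0\int_{L_0}\log|f-t|\;\omega^n.
\]
Both are subharmonic on $\C$, and $p_0$ is continuous. On $\C\setminus E$, we have shown:
\begin{equation}\tag{4.6}
v_N-p\ \text{ is superharmonic},\qquad dd^c(v_0-p_0)\leqslant-f_*\big(u^2\,\pi^*\omega^n\big).
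\end{equation}

The main technical point is the following continuity principle.

\begin{stmt}{Proposition 4.7}
Let $t_j\notin E$ be regular values of $f$ converging to a regular value $t_0$. If $\sup_{j,N}v_N(t_j)<\infty$, then $t_0\notin E$.
\end{stmt}

We first draw the consequence that we need.

\begin{stmt}{Corollary 4.8}
The compact set $E$ is polar.
\end{stmt}

\proof
Fix an open disc $\Delta\supset f(L)$. The critical values of $f$ in $\Delta$ are countable, so there is a superharmonic function $s\not\equiv+\infty$ on $\C$ which equals $+\infty$ at each of them. Define
\[
w:=\lim_{N\to\infty}v_N-p+s\ \text{ on }\C\setminus E,\qquad w:=+\infty\ \text{ on }E.
\]
On $\C\setminus E$, this is an increasing limit of superharmonic functions. So it is lower semicontinuous there and satisfies the supermean inequality on small circles.

Suppose that $w(t_j)$ stays bounded above along a sequence $t_j\to t_0\in E$. The three terms of $w$ are locally bounded below, so each of them is bounded along the sequence. Since $s$ is lower semicontinuous, $t_0$ and all but finitely many $t_j$ are regular values. This contradicts Proposition~4.7. Hence $w$ is also lower semicontinuous at the points of $E$, where the supermean inequality is trivial. Outside $f(L)$, we have $w=s-p\not\equiv+\infty$. So $w$ is superharmonic on $\C$, and $E\subset\{w=+\infty\}$ is polar.
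\endproof

\proof[Proof of Proposition~4.7]
Set $S_j:=\{y\in Y_{t_j}\setminus L:\ u(y)\neq0\}$. This is a smooth hypersurface of $Y\setminus L$, on which $u^2=1$. The set $S_j\cup L$ is compact. It is connected by Lemma~4.2, because $L$ is. Since $g_0$ has a positive lower bound on $H$, the volumes of the $S_j$ are bounded. We pass to subsequences freely.

\smallskip\noindent{\sf Step 1: the projections stay in a compact subset of $X$.}
The sets $\pi(S_j\cup L)$ converge in the Hausdorff metric to a connected compact set $\Sigma$ with $L_0\subset\Sigma\subset H\subset\overline X$. Cover $H$ by finitely many coordinate balls $U$ of two kinds: those of the first kind avoid $L_0$, and those of the second kind lie in $W$. Put respectively
\[
S_j^U:=S_j\cap\pi^{-1}(U),\qquad S_j^U:=\big(S_j\cap\pi^{-1}(U)\big)\setminus\sigma(U).
\]
In the second case, $\sigma(U)$ is open and closed in $\pi^{-1}(U)$ and it contains $L\cap\pi^{-1}(U)$. So $\pi:S_j^U\to U$ is proper in both cases. By Bishop's theorem, the hypersurfaces $\pi(S_j^U)$ converge to a hypersurface $A_U$ of $U$. For continuous $\varphi\geqslant0$ with compact support in $U$, we have
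\begin{equation}\tag{4.9}
\int_{A_U}\varphi\,\omega^{n-1}\leqslant\liminf_{j\to\infty}\int_{S_j}\pi^*(\varphi\,\omega^{n-1}).
\end{equation}
A ball meeting $\partial X$ is of the first kind, and then $\Sigma\cap U=A_U$. By {\bf (b)}, the closed set $\Sigma\cap\partial X$ is open in $\Sigma$. It misses $L_0$, so it is empty. Thus $\Sigma\subset X$.

\smallskip\noindent{\sf Step 2: the $S_j$ stay away from the boundary of $Y$.}
Let $\delta(y)$ be the supremum of the radii $r\leqslant1$ for which the closed ball of center $y$ and radius $r$ in $Y$ is compact. This is a positive $1$-Lipschitz function. We claim that
\[
M_j:=\max_{S_j\cup L}\,(-\log\delta)
\]
is bounded. Suppose instead that $M_j\to\infty$. Let $B$ be the set of all limits of $\pi(y_j)$ along subsequences, where $y_j\in S_j$ and $-\log\delta(y_j)/M_j\to1$. It is a nonempty compact subset of $\Sigma$. Such points $y_j$ cannot converge in $\sigma(W)$, so $B\cap U\subset A_U$ for balls of both kinds. We shall prove that $B$ is a hypersurface.

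Let $x\in B\cap U$ and take a coordinate ball $U_1\Subset U\cap X$ around $x$. Let $\delta_1$ be the Euclidean boundary distance of the Riemann domain $\pi^{-1}(U_1)$. In other words, $\delta_1(y)$ is the radius of the largest ball in $U_1$ centered at $\pi(y)$ to which the germ of $f$ at $y$ extends. By the classical pseudoconvexity of domains of existence, $-\log\delta_1$ is continuous and psh. Over a compact subset of $U_1$, the difference $\log\delta-\log\delta_1$ is bounded, because the two metrics are comparable.

Choose local coordinates centered at $x$ and an arbitrarily small polydisc $P=P'\times P''\Subset U_1$, with $P'\subset\C^{n-1}$, such that $A_U$ avoids $\overline{P'}\times\partial P''$. For large $j$, so does $\pi(S_j^U)$. Along the subsequence which defines $x$, the set $S_j^U\cap\pi^{-1}(P)$ is then a finite branched covering of $P'$. Let $\varphi_j(z')$ be the maximum of $-\log\delta_1/M_j$ on its fiber over $z'$. The function $\varphi_j$ is continuous and psh on $P'$, and
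\[
\sup_{P'}\varphi_j\leqslant1+o(1),\qquad\varphi_j(z_j')\to1\ \text{ for some points }z_j'\to0.
\]
By the submean inequality, $\varphi_j\to1$ in $L^1$ near $0$, hence almost everywhere along a subsequence. So almost every $z'$ near $0$ is the projection of a point of the compact set $B\cap\overline P$. Therefore
\begin{equation}\tag{4.10}
\text{the projection of $B\cap\overline P$ contains a neighborhood of $0$ in $P'$.}
\end{equation}

If $x$ is a regular point of $A_U$, we may assume $A_U=\{z_n=0\}$. Then \thetag{4.10} says that $B$ is a neighborhood of $x$ in $A_U$. Thus $B\cap(A_U)_{\rm reg}$ is open and closed in $(A_U)_{\rm reg}$. If $x$ is a singular point, \thetag{4.10} shows that $x$ lies in the closure of $B\cap(A_U)_{\rm reg}$, because $\dim(A_U)_{\rm sing}\leqslant n-2$. So $B\cap U$ is a union of irreducible components of $A_U$.

Thus $B\subset H$ is a compact hypersurface of $X$, and it contains some $b_k$. By \thetag{4.9} and a partition of unity,
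\[
\int_Bg_N\,\omega^{n-1}\leqslant\liminf_{j\to\infty}v_N(t_j)\qquad\text{for every }N.
\]
The right-hand side is bounded in $N$, which contradicts Lemma~3.4{\bf (2)}. The claim is proved.

\smallskip\noindent{\sf Step 3: the $S_j$ stay in a compact subset of $Y$.}
Fix $c>0$ with $\delta\geqslant4c$ on every $S_j\cup L$. Let $y\in S_j$ with $\dist(y,L)\geqslant c$. By Steps~1 and~2, the ball of center $y$ and radius $c/2$ contains the lift of a coordinate ball of uniform size centered at $\pi(y)$. By Lelong's bound, it cuts from $S_j$ a volume at least $c'>0$, where $c'$ is independent of $y$ and $j$. So a maximal $c$-separated set of such points $y$ has at most $m$ elements, with $m$ independent of $j$. The connected set $S_j\cup L$ is covered by the open $c$-neighborhood of $L$ and by the open balls of radius $c$ around these elements. It is therefore contained in $Q:=Q_{m+1}$, where
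\[
Q_0:=L,\qquad Q_{i+1}:=\{y\in Y:\ \delta(y)\geqslant4c,\ \dist(y,Q_i)\leqslant2c\}.
\]
If $Q_i$ is compact, the closed set $Q_{i+1}$ is covered by finitely many closed balls of radius $3c$ centered in $Q_i$. These balls are compact. By induction, $Q$ is compact.

\smallskip\noindent{\sf Step 4: passage to the limit.}
The function $f$ is a submersion along $Y_{t_0}$. For each component $S$ of $Y_{t_0}$, choose $y_S\in S$ and points $y_{S,j}\in Y_{t_j}$ tending to $y_S$. By \thetag{4.3} and a diagonal extraction, $(u-\widetilde\chi)(y_{S,j})$ equals a constant $\kappa_S$ for large $j$. A path in $S$ from $y_S$ to any $y\in S$ deforms into paths in $Y_{t_j}$ from $y_{S,j}$ to points $y_j\to y$. Hence $\widetilde\chi(y)+\kappa_S=\lim u(y_j)$, and this vanishes if $y\notin Q$.

Choose pairwise disjoint open neighborhoods of the components $S$, and set $u_0:=\widetilde\chi+\kappa_S$ on the neighborhood of $S$. Let $O\Subset Y$ be an open set containing $Q$. Being locally constant off $L$, the function $u_0$ vanishes near $\partial O\cap Y_{t_0}$. So, for a small disc $V$ around $t_0$, it is defined on $\overline O\cap f^{-1}(V)$ and it vanishes near $\partial O\cap f^{-1}(V)$. Restricting $u_0$ to $O\cap f^{-1}(V)$ and extending it by zero, we obtain a filling over $V$. Thus $t_0\notin E$.
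\endproof

\section*{\S5.~Crossing the polar set and summing over the sheets}

\subsection*{5.1.~Finite volume and cut-off functions}
The function $v_0-p_0$ is superharmonic off the closed polar set $E$, and it is bounded below near $E$. So it extends to a superharmonic function $w_0$ on $\C$ \cite[\S3.6]{Ra}. The Riesz measure of $w_0$ is finite on the compact set $f(L)$. By \thetag{4.6}, we get $\int u^2\,\pi^*\omega^n<\infty$. Since $u^2\in\{0,1\}$ off $L$, this means that
\begin{equation}\tag{5.2}
Y^*:=\{u\neq0\}\ \text{ has finite volume.}
\end{equation}

\begin{stmt}{Lemma 5.3}
There are smooth functions $\theta_k:\C\to[0,1]$, each vanishing near $E$, such that the supports of the $1-\theta_k$ eventually lie in any given neighborhood of $E$, and such that
\[
\sup_k\int_\C v_0\;d\theta_k\wedge d^c\theta_k<\infty.
\]
\end{stmt}

\proof
If $E=\emptyset$, take $\theta_k=1$. Otherwise, Evans' theorem \cite[\S5.5]{Ra} provides a superharmonic function $e$ on $\C$ which is harmonic off $E$ and equal to $+\infty$ on $E$. Let $\Delta\supset f(L)$ be an open disc. Put $w:=w_0+e+C$, with $C$ so large that $w\geqslant v_0$ on $\overline\Delta\setminus E$. The superharmonic function $w$ is finite and continuous off $E$, and it tends to $+\infty$ at $E$. Let ${\sf m}$ be the mass of $-dd^cw$ on $\Delta$.

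For positive integers $k>\max_{\partial\Delta}w$, set $w_k:=\min(w,2k)$. Define $\zeta_k:=\max(w_k-k,0)$ on $\Delta$ and $\zeta_k:=0$ elsewhere. Being locally bounded and superharmonic, $w_k$ belongs to $W^{1,2}_{\rm loc}$. It equals $w$ near $\partial\Delta$, so $-dd^cw_k$ also has mass ${\sf m}$ on $\Delta$. Therefore
\[
\int d\zeta_k\wedge d^c\zeta_k=-\int\zeta_k\,dd^cw_k\leqslant k\,{\sf m}.
\]
The continuous function $1-\zeta_k/k$ vanishes near $E$. It equals $1$ outside the compact sets $\Delta\cap\{w\geqslant k\}$, which decrease to $E$. Its differential is supported in a compact subset of $\C\setminus E$ on which $v_0\leqslant2k$. So its energy with the weight $v_0$ is at most $2\,{\sf m}$. A sufficiently fine mollification gives $\theta_k$.
\endproof

\subsection*{5.4.~The trace}
The set $f^{-1}(E)$ has measure zero, and $f$ is bounded on $Y^*$. By \thetag{5.2} and Lemma~4.4, the sum
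\[
T(x):=\sum_{y\in Y^*,\ \pi(y)=x}u(y)\,f(y)
\]
converges for almost every $x$ and defines a function $T\in L^1(Z)$ supported in $H$.

\begin{stmt}{Proposition 5.5}
We have $\overline\partial T=f\,\overline\partial\chi$ on $Z$, the right-hand side being extended by zero outside $W$.
\end{stmt}

\proof
Let $\beta$ be a test form of bidegree $(n,n-1)$ on $Z$. The form $(\theta_k\circ f)\,uf\,\pi^*\beta$ is smooth and compactly supported in $Y$. Stokes' formula gives
\[
\int_Y(\theta_k\circ f)\,uf\,\pi^*\overline\partial\beta+\int_W(\theta_k\circ f)\,f\,\overline\partial\chi\wedge\beta=-\int_Yuf\,d(\theta_k\circ f)\wedge\pi^*\beta.
\]
Since $f_*\Psi_0=v_0$, the Cauchy--Schwarz inequality bounds the modulus of the right-hand side by
\[
C\Big(\int_\C v_0\,d\theta_k\wedge d^c\theta_k\Big)^{1/2}\,\vol\big(Y^*\cap f^{-1}(\supp d\theta_k)\big)^{1/2}.
\]
The first factor is bounded by Lemma~5.3. The second tends to $0$, by \thetag{5.2} and because $Y^*$ does not meet $f^{-1}(E)$. By dominated convergence on the left-hand side,
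\[
\int_ZT\,\overline\partial\beta+\int_Wf\,\overline\partial\chi\wedge\beta=0,
\]
which is the assertion.
\endproof

\proof[Proof of Theorem~2.7]
By Proposition~5.5, the function $F:=(1-\chi)f+T$ is holomorphic on $\Omega$, and $T$ is holomorphic on $Z\setminus\supp\chi$. We may assume $K\neq\emptyset$. As $Z$ is noncompact, it has a point outside $H\cup\supp\chi$. Let $O$ be the component of this point in $Z\setminus\supp\chi$. Then $T=0$ on $O$, by the identity principle. The boundary of $O$ is a nonempty subset of $\supp\chi\subset\Omega$. So $O\cap\Omega$ is a nonempty open subset of $W$, and $F=f$ there. Since $W$ is connected, $F=f$ on $W$. Uniqueness follows from the identity principle.
\endproof

\section*{\S6.~The exceptional case\\ of uncountably many compact hypersurfaces}

\subsection*{6.1.~A family of cycles}
We turn to Theorem~2.8 and use the following facts from \cite{BM}. The compact effective $(n-1)$-cycles of $X$ form a second countable reduced complex space. Supports and integrals of continuous forms vary continuously on it. The incidence set is analytic and proper over it. The cycles which are reducible or nonreduced form a closed analytic subset.

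By hypothesis, some irreducible component $\mathcal B$ of this space contains uncountably many irreducible reduced cycles. So $\dim\mathcal B\geqslant1$, such cycles are dense in $\mathcal B$, and all members of $\mathcal B$ have connected support. With $h$ as in \thetag{3.3}, put
\[
\psi:=h\,\omega^{n-1},\qquad v(c):=\int_c\psi>0\qquad(c\in\mathcal B).
\]
Direct images commute with $dd^c$, so $v$ is harmonic along every analytic disc in $\mathcal B$. In particular, if $v$ attains a minimum on an irreducible analytic subset of $\mathcal B$, it is constant there.

\begin{stmt}{Lemma 6.2}
Let $K\subset X$ be compact. The members of $\mathcal B$ which meet $K$ lie in a fixed compact subset of $Z$. For every $a>0$, those among them with $v\leqslant a$ form a compact subset of $\mathcal B$.
\end{stmt}

\proof
Let $K'\subset X$ be a compact neighborhood of $K$. By \thetag{2.5} and density, the cycles in question lie in the closure of $\widehat{K'}$, which is compact by {\bf (a)}. By Bishop's theorem, a sequence of them with $v\leqslant a$ has a subsequence converging to a compact cycle of $Z$. The support of the limit is connected, lies in $\overline X$ and meets $K$. By {\bf (b)}, it lies in $X$. So the limit belongs to $\mathcal B$.
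\endproof

We deduce:
\begin{equation}\tag{6.3}
\begin{minipage}{0.83\textwidth}\it
a closed analytic subset of $\mathcal B$ whose members all meet a fixed compact subset of $X$ is discrete.
\end{minipage}
\end{equation}
Indeed, on an irreducible component of such a subset, $v$ attains its minimum by Lemma~6.2. So $v$ is constant on this component, which is then compact by the same lemma. If the component had positive dimension, its members would sweep out a compact analytic set containing infinitely many hypersurfaces. This set would be $X$, which is not compact.

\subsection*{6.4.~A fibration of an open subset}
By \thetag{6.3}, the incidence set of $\mathcal B$ projects to $X$ with discrete fibers. Its dimension is $\dim\mathcal B+n-1$, so $\dim\mathcal B=1$. Let the Riemann surface $R$ be the normalization of $\mathcal B$, and regard $v$ as a harmonic function on $R$. Let $B_r$ be the support of the cycle associated with $r\in R$. The set
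\[
I:=\{(r,x)\in R\times X:\ x\in B_r\}
\]
has pure dimension $n$. Its projection to $X$ has discrete fibers, hence is open. The members of $\mathcal B$ which meet a given $B_r$ form an analytic set, by Remmert's theorem. By \thetag{6.3}, each $B_r$ therefore meets only countably many $B_{r'}$.

We claim that the $B_r$ are pairwise disjoint. Suppose that $x\in B_r\cap B_{r'}$ with $r\neq r'$, and take disjoint discs $V\ni r$ and $V'\ni r'$. The sets $B_{a'}$, $a'\in V'$, cover an open neighborhood $O$ of $x$. For $a\in V$ near $r$, the set $B_a\cap O$ is nonempty, and it is covered by countably many of these $B_{a'}$. So $B_a$ shares an irreducible component with some $B_{a'}$, where $a'\neq a$. However, for all but countably many $a$, the cycle of $a$ is irreducible and reduced, it corresponds to no other point of $R$, and it is not a component of any of the countably many reducible or nonreduced members of $\mathcal B$. This contradiction proves the claim.

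So $I$ projects homeomorphically onto an open set $U\subset X$. It is the graph of a proper holomorphic surjection $\Phi:U\to R$, whose fibers are the connected sets $B_r$. Moreover, $\Phi_*\psi=v$ as currents. Put $\varrho:=v\circ\Phi$, a pluriharmonic function on $U$.

\subsection*{6.5.~The fibration is global}
\proof[Proof of Theorem~2.8]
We must show that $U=X$. By Lemma~6.2, $\varrho$ tends to $+\infty$ at every point of $X\cap\partial U$. So $-\varrho$, extended by $-\infty$, is psh on $X$, and the closed set $A:=X\setminus U$ is pluripolar.

Suppose that $x\in A$. Choose an embedded analytic disc centered at $x$ which meets $U$. It cuts $A$ in a closed polar set, so there is a smaller concentric disc $\Delta$ with $\partial\Delta\cap A=\emptyset$. Fix $a>\max_{\partial\Delta}\varrho$. The set $\{\zeta\in\Delta\setminus A:\varrho(\zeta)>a\}$ is nonempty, and $\Phi$ maps it properly into $\{v>a\}$. So its image contains a whole connected component $R'$ of $\{v>a\}$.

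Every $B_r$ with $r\in\overline{R'}$ meets $\overline\Delta$. By Lemma~6.2, the domain $U':=\Phi^{-1}(R')$ is relatively compact in $Z$, and $\overline{R'}\cap\{v\leqslant b\}$ is compact for every $b$. Since $R'\neq R$, the boundary $\partial R'\subset\{v=a\}$ is nonempty and compact. By the maximum principle, $v$ is unbounded on $R'$, so $v(R')=(a,\infty)$.

Let $M:=\Phi^{-1}(\partial R')$, a compact set, and let $O$ be the component of $Z\setminus M$ containing $U'$. A sequence in $U'$ along which $\varrho$ is bounded has all its limit points in $U'\cup M$. Hence $\varrho|_{U'}$ tends to $+\infty$ at every point of $O\cap\partial U'$. As above, $O\setminus U'$ is pluripolar. In particular, $U'$ is dense in $O$, and $O\Subset Z$.

Choose a smooth nondecreasing function $\lambda$, equal to $0$ on $(-\infty,a+1]$ and to $1$ on $[a+2,\infty)$. Define
\[
\Lambda:=\lambda\circ\varrho\ \text{ on }U',\qquad\Lambda:=1\ \text{ on }O\setminus U',\qquad\Lambda:=0\ \text{ on }Z\setminus O.
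\]
This function equals $1$ near $O\setminus U'$. It vanishes on the open set $U\cap\{\varrho<a+1\}$, which contains $M\supset\partial O$. So $\Lambda$ is smooth with compact support in $Z$. By \thetag{3.3}, Stokes' formula and integration along the fibers of $\Phi$,
\[
0=-\int_Z\Lambda\,dd^c\psi=\int_{U'}d\Lambda\wedge d^c\psi=\int_{R'}\lambda'(v)\,dv\wedge d^cv>0.
\]
This contradiction shows that $A$ is empty. Theorem~2.8 is proved, and with it Theorem~1.2.
\endproof

\end{document}
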